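\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\KK}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\UU}{\mathcal U}
\newcommand{\g}{\mathfrak g}
\newcommand{\uu}{\mathfrak u}
\newcommand{\m}{\mathfrak m}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}

\begin{document}
\title{A Characterisation of Siegel Modular Forms\\
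by Rankin-Cohen Brackets and Integrality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n\ge2$, let $k$ be a positive integer, and let
$$F=\sum_{T\ge0}a(T)\,e^{2\pi i\tr(TZ)}$$
be a non-constant formal Fourier series of degree $n$ with integer
coefficients such that $a(UTU^t)=a(T)$ for $U\in\SL(n,\Z)$. Apply to
$F$ all Rankin-Cohen type operators, as if $F$ had weight $k$. We prove
that the resulting graded ring has transcendence degree at least
$n(n+1)/2+1$, with equality if and only if $F$ is algebraic, of weight
$k$, over the ring of Siegel modular forms. Neither convergence nor any
behaviour under $Z\mapsto-Z^{-1}$ is assumed.

This follows from a rigidity theorem for Rankin-Cohen algebras of
Fourier series. Integrality is needed only at a set of primes of
density greater than $1/2$.
\end{abstract}

\section{Introduction}

The subject of this paper is the extent to which Siegel modular forms
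are determined by their differential algebra. Put $N=n(n+1)/2$. The
modular forms of degree $n$ make up a graded ring of transcendence degree
$N+1$ which is closed under the Rankin-Cohen brackets. Since they are
functions of $N$ variables, this amounts to an overdetermined system of
non-linear differential equations. We show that, for $n\ge2$, the
equations and the integrality of the Fourier coefficients force
modularity. A non-degenerate ring of $\SL(n,\Z)$-symmetric integral
Fourier series which has transcendence degree $N+1$ and is closed under
the first bracket is algebraic over the ring of Siegel modular forms
(Theorem \ref{algebras}). For a single series this gives the criterion
stated in the abstract (Theorem \ref{series}).

Rankin-Cohen algebras were introduced for $n=1$ by D.\ Zagier
\cite{Z1}, who described those with a homogeneous unit of positive
weight by a derivation and an element of weight four. W.\ Eholzer and
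T.\ Ibukiyama \cite{EI} constructed the brackets for all $n$. They asked
for an independent description of the corresponding algebras, and whether
examples other than modular forms occur in nature. We answer both
questions for non-degenerate algebras of Fourier series of the smallest
possible dimension. Such an algebra carries a flat symplectic connection
(Lemma \ref{structure}). Non-modular symmetric examples exist
(\S\ref{nonint}), but none of them is integral.

For $n=1$ the passage from integrality to modularity is a well known
open problem; see Zagier's conjecture on Ap\'ery-like equations
\cite{Z2}, the work of C.\ Doran on mirror maps \cite{Do}, and the
non-arithmetic examples of refs.\ \cite{BM,MZ}, in which the trace field
of the monodromy already plays the role it will play below. Our
arguments do not cover $n=1$. For $n\ge2$ the differential equations of
Siegel modular forms were studied by D.\ Bertrand and W.\ Zudilin
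\cite{BZ}, and we obtain a converse to their theorem. The known automatic
convergence theorem for formal series \cite{BR} starts from a different
hypothesis, namely that the Fourier-Jacobi coefficients are already
Jacobi forms.

Several steps of the proof adapt known ideas. The connection is obtained
by Cartan's prolongation, {\it cf.} ref.\ \cite{Oc}. The proof that it
underlies a variation of Hodge structure is a version of the rigidity
argument of Y.-T.\ Siu \cite{Siu}, in the form given by J.\ Carlson and
D.\ Toledo \cite{CT}. The abelian scheme is built from Galois conjugates
as in ref.\ \cite{CS}. The use of a harmonic metric in Lemma \ref{dense}
is akin to that in ref.\ \cite{LR}. The arithmetic input is N.\ Katz's
work on the $p$-curvature \cite{K1,K2}.

Section \ref{basics} fixes notation and quotes the theorems we need. In
\S\ref{main} we state the steps of the argument and the two main
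theorems; all proofs are in \S\ref{proofs}. The examples of
\S\ref{examples} show what happens when a hypothesis is dropped. Series
without symmetry are treated in \S\ref{nosym}, and \S\ref{conclusion}
lists some open problems.

\section{Formal Fourier series, Rankin-Cohen algebras and flat bundles}
\label{basics}

Throughout $n\ge2$ and $N=n(n+1)/2$. We write $\Sym_n$ for the symmetric
$n\times n$ matrices, $G=\Sp(2n,\C)$, $\g$ for its Lie algebra, and
$$\tau(S)=\mat1S01,\qquad \bar\tau(S)=\mat10S1,\qquad
\hat S=\mat0S00\qquad(S\in\Sym_n).$$
The $\hat S$ form an abelian subalgebra $\uu\subset\g$. The group $G$
acts on the Lagrangian Grassmannian, which contains $\Sym_n(\C)$ and the
Siegel upper half space $\HH_n$.

Fix a basis $S_1,\dots,S_N$ of $\Sym_n(\Q)$ and put
\begin{equation}\label{Zq}
Z=\frac1{2\pi i}\sum_{j=1}^NS_j\log q_j,\qquad
\OO=\C[[q_1,\dots,q_N]].
\end{equation}
Every monomial in the $q_j$ has the form $q^T=e^{2\pi i\tr(TZ)}$ with
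$T\in\Sym_n(\Q)$, so the elements of $\OO$ are formal Fourier series
$\sum a(T)q^T$. The symmetric matrix of derivations $\partial$ is defined
by $df=\tr(\partial f\,dZ)$.

\begin{df}
A set of series is \emph{symmetric} if the $S_j$ are positive definite,
all the series are supported on $T\ge0$, and they satisfy
$a(U^tTU)=a(T)$ for all $U$ in one subgroup $\UU$ of finite index in
$\SL(n,\Z)$.

It is \emph{integral at most primes} if there is a set $\PP$ of primes,
of upper Dirichlet density greater than $1/2$, such that each of the
series has its coefficients in $A_\PP=A[1/p:p\notin\PP]$ for some
finitely generated subring $A\subset\C$.
\end{df}

Every series supported on half-integral $T\ge0$ lies in $\OO$ if the
$S_j$ are chosen integral and positive definite. Series with coefficients
in $\Z$, or in any finitely generated ring, are integral at most primes.

Define $P_\alpha$ by $\det(x+\lambda y)=\sum P_\alpha(x,y)\lambda^\alpha$.
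The first bracket of $f$ and $g$, of weights $k$ and $l$, is by
\S5.1 of ref.\ \cite{EI}
\begin{equation}\label{bracket}
[f,g]=\sum_{\alpha+\beta=n}(-1)^\alpha\alpha!\,\beta!
\binom{2l-\alpha}{\beta}\binom{2k-\beta}{\alpha}
P_\alpha(\partial_{Z_1},\partial_{Z_2})f(Z_1)g(Z_2)\Big|_{Z_1=Z_2=Z}.
\end{equation}

\begin{df}
A \emph{Rankin-Cohen algebra of Fourier series} is an external direct sum
$R=\bigoplus_{k\ge0}R_k$ of subspaces $R_k\subset\OO$ with $R_0=\C$,
$R_kR_l\subset R_{k+l}$, and $[R_k,R_l]\subset R_{k+l+2}$ for $k,l\ge n$.
\end{df}

Closure under the higher brackets is not required. Let $K_w$ be the set
of quotients $f/g$ with $f\in R_{l+w}$ and $0\ne g\in R_l$ for some $l$,
and let $K=K_0$. The \emph{dimension} of $R$ is its transcendence degree
over $\C$; for $R\neq\C$ it exceeds that of $K$ by one. We call $R$
\emph{non-degenerate} if there are $u_1,\dots,u_N\in K$ with
$du_1\wedge\dots\wedge du_N\ne0$. Then $\dim R\ge N+1$, and we call $R$
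\emph{minimal} if it is non-degenerate and $\dim R=N+1$.

Fix a positive integer $k$. A \emph{covariant} of weight $w$ is a
homogeneous polynomial $C(F)$ in a function $F$ and its derivatives with
$C(F|_kM)=C(F)|_wM$ for all holomorphic $F$ on $\HH_n$ and all
$M\in\Sp(2n,\R)$. These are the values at $(F,\dots,F)$ of the multilinear
covariant operators of \S2 of ref.\ \cite{EI}. For $F\in\OO$ the
covariants of $F$ form a Rankin-Cohen algebra $R(F)$.

\begin{df}
A holomorphic function $f$ on a non-empty connected open subset of
$\HH_n$ is \emph{algebraically modular} of weight $k$ if
$\sum_iG_if^i=0$ for some $m$ and some modular forms $G_i$ of weight
$m-ik$ on $\Sp(2n,\Z)$, not all zero. A formal series has this property
if it converges for large ${\rm Im}\,Z$ and its sum has it.
\end{df}

We need an algebraically closed field containing $\OO$, {\it cf.}
ref.\ \cite{McD}. Give the $q_j$ positive real weights which are linearly
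independent over $\Q$. This orders the monomials, and in $\OO$ each has
finitely many predecessors. A \emph{monomial change} is a substitution
$q_j=\prod_iq_i'^{\,a_{ji}}$, where $(a_{ji})$ is a non-singular matrix of
non-negative integers and the induced weights of the $q'_i$ are positive.
It preserves the form of (\ref{Zq}). Let $\KK$ be the union of the rings
$\C[[q']][1/q'_1\cdots q'_N]$. The support of a power series has finitely
many minimal elements under divisibility. So, after a monomial change, any
finitely many non-zero elements of $\KK$ are monomials times units of
$\C[[q']]$. Hence $\KK$ is a field, and it is algebraically closed by the
Abhyankar-Jung theorem. The weight of the leading monomial is a valuation
with residue field $\C$; we denote residues by a bar. The derivations
extend to $\KK$, and their constants in $\KK(Z)$ are $\C$.

We now quote three theorems on flat bundles $(V,\nabla)$ over a smooth
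quasi-projective variety $X$. Here $\bar X$ is a projective
compactification with simple normal crossing boundary and $\Delta$ is a
disc. A Hermitian metric $h$ gives a decomposition
$\nabla=\nabla_h+\theta+\theta^*$ with $\nabla_h$ unitary and $\theta$ of
type $(1,0)$. The metric is pluri-harmonic if $\nabla_h\theta=0$ and
$\theta\wedge\theta=0$.

\begin{thm}[\cite{M1,M2,Si}]\label{harmonic}
An irreducible flat bundle has a tame, purely imaginary, pluri-harmonic
metric, unique up to a constant factor. Let $\iota:(\Delta^*)^m\to X$
extend to a holomorphic map $\Delta^m\to\bar X$, and suppose that
$\iota^*V$ has unipotent monodromies.

(a) If $m=1$, flat sections of $\iota^*V$ have norm $O(|t|^{-\epsilon})$
in sectors, for every $\epsilon>0$.

(b) If the logarithms of the $m$ monodromies are linearly independent,
then so are the $m$ residues of $\iota^*\theta$ at the origin.
\end{thm}

Indeed, $\iota^*V$ is then a tame nilpotent harmonic bundle with trivial
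parabolic structure, which includes (a). Part (b) is a consequence of the
limiting mixed twistor theorem of ref.\ \cite{M1}. That theorem gives
morphisms of mixed twistor structures on $\mathbb P^1$ whose values at
$\lambda=1$ and $\lambda=0$ are the residues of $\nabla$ and of $\theta$.
Any linear combination of these morphisms has constant rank on
$\mathbb P^1$.

\begin{thm}[\cite{KP}, following \cite{EG}]\label{integral}
Let $\rho:\pi_1(X)\to G$ have Zariski dense image and quasi-unipotent
local monodromy. If the intersection cohomology $IH^1(\bar X,\g)$ of the
adjoint local system vanishes, then $\rho$ is conjugate to a
representation over the ring of integers of a number field.
\end{thm}

In characteristic $p$ we write $\psi(\xi)=\nabla(\xi)^p-\nabla(\xi^p)$
for the $p$-curvature. It is $p$-linear in $\xi$, so it can be evaluated
on tangent vectors with coordinates in any extension of the function
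field.

\begin{thm}[\cite{K1}, \S13, and \cite{K2}, Theorem 3.2]\label{katz}
(a) Let $(X,V,\nabla)$ be algebraic and defined over a finitely generated
ring $A\subset\C$. Suppose that $\psi$ is nilpotent modulo all maximal
ideals $\m$ above an infinite set of primes. Then $\nabla$ has regular
singularities. Moreover, after $A$ has been enlarged, its local exponents
lie in the prime field modulo each such $\m$.

(b) For the Gauss-Manin connection on $H^1_{dR}$ of an abelian scheme in
characteristic $p$, the graded pieces of the conjugate filtration are the
Frobenius pull-backs of those of the Hodge filtration, and $\psi$ is, up to
sign, the Frobenius pull-back of the Kodaira-Spencer map. These
identifications are functorial in the abelian scheme.
\end{thm}

\section{Description of the minimal Rankin-Cohen algebras}
\label{main}

This section sets out the chain of statements which leads to the main
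theorems. Their proofs are deferred to \S\ref{proofs}. The first one
reduces the case of a single series to that of an algebra.

\begin{lem}\label{nondeg}
If the support of $F\in\OO$ is not contained in an affine hyperplane,
then $R(F)$ is non-degenerate.
\end{lem}

The next lemma is the counterpart of Zagier's structure theorem. It uses
neither symmetry nor integrality.

\begin{lem}\label{structure}
Let $R$ be minimal. Then $\det(\partial u)\in K_2$ for all $u\in K$.
There are a finite \'etale covering $X\to X_0$ of smooth affine varieties
of dimension $N$, with $\C(X_0)\subset K$ and $\C(X)\subset\KK$, and a
matrix $\Lambda=\left(\begin{smallmatrix}g&0\\ *&g^{-t}
\end{smallmatrix}\right)\in\Sp(2n,\KK)$ with the following properties.
For $\Psi=\tau(Z)\Lambda$ the matrix
$$\Theta=\Psi^{-1}d\Psi=\mat\alpha\omega\beta{-\alpha^t}$$
consists of regular $1$-forms on $X$, and the entries of
$\omega=g^{-1}dZ\,g^{-t}$ form a coframe. The field of cones
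$\{\tr(B\,dZ):\det B=0\}$ in the cotangent spaces is defined on $X_0$.
\end{lem}

Let $V$ be the trivial bundle of rank $2n$ on $X$ with the flat connection
$d+\Theta$. A holomorphic $G$-valued solution $\Psi$ of $d\Psi=\Psi\Theta$
on the universal covering defines the monodromy $\rho:\pi_1(X)\to G$ and an
equivariant local isomorphism $\dev=\Psi\cdot0$ to the Lagrangian
Grassmannian.

From now on $R$ is minimal and integral at most primes. The ring $A$ is
enlarged whenever necessary, and a maximal ideal $\m\subset A$ is called
\emph{admissible} if its residue characteristic lies in $\PP$.

\begin{lem}\label{pcurv}
Modulo every admissible $\m$ the $p$-curvature of $V$ satisfies
$$\psi(\xi)\psi(\xi')=0,\qquad\rank\psi(\xi)=\rank\omega(\xi).$$
The connection has regular singularities and quasi-unipotent local
monodromy.
\end{lem}

\begin{lem}\label{corner}
All elements of $R$ converge near $q=0$. After a monomial change, the
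inclusion $\C(X)\subset\KK$ is induced by a map $\iota:(\Delta^*)^N\to X$
which extends holomorphically to $\Delta^N\to\bar X$. For a suitable
choice of $\Psi$ one has $\dev\circ\iota=Z$, and the monodromies along
$\iota$ are $\tau(S_1),\dots,\tau(S_N)$.
\end{lem}

\begin{lem}\label{dense}
If $R$ is also symmetric, then the image of $\rho$ is Zariski dense in
$G$.
\end{lem}

The geometric core of the proof concerns local systems only.

\begin{prop}\label{abelian}
Let $X$ be any smooth quasi-projective variety of dimension $N$, and let
$\rho:\pi_1(X)\to G$ be Zariski dense with quasi-unipotent local
monodromy. Suppose that some $\iota:(\Delta^*)^N\to X$, extending
holomorphically to $\Delta^N\to\bar X$, has monodromies
$\tau(S_1),\dots,\tau(S_N)$. Then $E=\Q(\tr\rho)$ is a totally real number
field, and there is an abelian scheme $\pi:B\to X$ with multiplication by
the integers of $E$ such that
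$$R^1\pi_*\C=\bigoplus_{\sigma:E\to\R}V^\sigma .$$
Here $V^\sigma$ is the $\sigma$-conjugate of the local system $\rho$, and
its Hodge bundle is Lagrangian.
\end{prop}

The map $\dev$ need not be a period map of $B$ a priori, nor the
monodromy group discrete. Both follow when the two descriptions of $\psi$
in Lemma \ref{pcurv} and Theorem \ref{katz}(b) are compared.

\begin{prop}\label{modular}
Let $R$ be minimal and integral at most primes, with $\rho$ Zariski dense.
Then there are $\varepsilon=\pm1$ and $Z_0\in\Sym_n(\C)$ such that a
subgroup of finite index of $\tau(Z_0)\rho(\pi_1X)\tau(-Z_0)$ lies in
$\Sp(2n,\Z)$, and every $f\in R_k$ is algebraically modular of weight $k$
as a function of $\varepsilon(Z+Z_0)$.
\end{prop}

We can now state the main results.

\begin{thm}\label{algebras}
Let $n\ge2$, and let $R$ be a non-degenerate symmetric Rankin-Cohen
algebra of Fourier series which is integral at most primes. Then
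$\dim R=N+1$ if and only if, for every $k$, all elements of $R_k$ are
algebraically modular of weight $k$.
\end{thm}

\begin{thm}\label{series}
Let $n\ge2$ and $k\geq1$, and let $F$ be a non-constant symmetric formal
Fourier series which is integral at most primes. Then
$$\dim R(F)\ge\frac{n(n+1)}2+1,$$
with equality if and only if $F$ is algebraically modular of weight $k$.
If equality holds and $F$ converges on all of $\HH_n$, then $F$ is a
Siegel modular form of weight $k$ on a congruence subgroup.
\end{thm}

Thus, if a symmetric series with rational coefficients has
$\dim R(F)=N+1$ and is not algebraically modular, then the primes in its
denominators have lower Dirichlet density at least $1/2$.

\section{Proofs}
\label{proofs}

\subsection{Proof of Lemma \ref{nondeg}}

Let $F_Z(W)=F(Z+W)=\sum a(T)q^Te^{2\pi i\tr(TW)}$, a power series in
$W\in\Sym_n$ with coefficients in $\OO$. Put $s=\partial F/(kF)$ and
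$$\tilde F(W)=F^{-1}\,(F_Z|_k\bar\tau(s))(W)
=F^{-1}\det(1+sW)^{-k}F_Z\bigl(W(1+sW)^{-1}\bigr).$$
Then $\tilde F=1+O(W^2)$, and this condition determines $s$. Hence
replacing $F$ by $F|_kM$ changes $\tilde F$, at corresponding points, only
by the substitution $W\mapsto aWa^t$ with $a=(CZ+D)^{-t}$. Let $I$ be an
$\SL_n$-invariant polynomial in the coefficients of $\tilde F$, isobaric of
total order $j$. Then $I$ is a covariant divided by a power of $F$, and
$I\in K_{2j/n}$. Write $\tilde F_m$ for the part of $\tilde F$ of degrees
$2,\dots,m$.

\smallskip
Firstly, we show that for large $m$ the vector $\tilde F_m$ is stable under
$\SL_n$, {\it i.e.} has closed orbit and finite stabiliser. If it is not,
the Hilbert-Mumford criterion gives a non-trivial one-parameter subgroup
along which it has a limit. An eigenvector $v$ of negative weight then
satisfies $\tilde F_m(t\,vv^t)=0$ identically in $t$. If this happens for
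infinitely many $m$, the Noetherian property gives $0\ne v\in\KK^n$ with
$\tilde F(t\,vv^t)=1$. Scale $v$ so that it is integral for the valuation
and $\bar v\ne0$. Then $\mu=v^tsv$ is integral, and
$F_Z(t\,vv^t)=F\cdot(1-t\mu)^{-k}$. With $x_T=2\pi i\,v^tTv$ this gives
$$\sum_Ta(T)q^T\bigl((1-t\mu)x_T-k\mu\bigr)e^{tx_T}=0 .$$
Since the support spans $\Sym_n$, it has a first element $T$ with
$\bar x_T\ne0$. Apply $\prod(d/dt-x_{T'})^2$, where $T'$ runs over the
earlier elements of the support. This kills the earlier terms. After
division by $a(T)q^T$ and reduction we find that a power of $d/dt$
annihilates $((1-t\bar\mu)\bar x_T-k\bar\mu)e^{t\bar x_T}$. This is
impossible, because $\bar x_T\neq0$ and the linear factor is not zero.

\smallskip
Secondly, suppose that $R(F)$ is degenerate. Then some derivation
$\partial_\xi=\tr(\xi\partial)$ with $0\ne\xi\in\Sym_n(\KK)$ kills $K$. For
$I\in K_w$ we have $I^k/F^w\in K$, hence $\partial_\xi I=wcI$ with
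$c=\partial_\xi F/(kF)$. Let $\mathcal E$ be the Euler operator in $W$, and
let $\Xi$ be the smallest $\GL_n$-stable subvariety over $\C$ containing
the point $\tilde F_m$. The vector
$\partial_\xi\tilde F_m-(2c/n)\mathcal E\tilde F_m$ is tangent to $\Xi$ and
is killed by all $dI$.

The invariants separate stable orbits. By generic smoothness there is a
non-empty $\GL_n$-stable open subset of $\Xi$ on which the common kernel of
the $dI$ is the tangent space of the $\SL_n$-orbit. By minimality of $\Xi$
this subset contains $\tilde F_m$. So
$\partial_\xi\tilde F_m\in\mathfrak{gl}_n(\KK)\cdot\tilde F_m$. The
elements of $\mathfrak{gl}_n(\KK)$ which achieve this form a decreasing
sequence of affine spaces, so one of them works for all $m$. Undoing
$\bar\tau(s)$, whose variation is a vector field vanishing at $W=0$, we
obtain an equation
$$\tr\bigl(b(W)\partial_W\bigr)F_Z+\ell(W)F_Z=0 .$$
Here $b$ and $\ell$ are polynomials of degree at most two over $\KK$, $b$
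is symmetric, and $b(0)=\xi$.

Scale $(b,\ell)$ to be integral with non-zero residue, and put
$p_T=2\pi i\tr(Tb)+\ell$. The equation reads
$\sum a(T)q^Tp_T(W)e^{2\pi i\tr(TW)}=0$. Given $T$ in the support, choose a
differential operator in $W$ with constant complex coefficients which kills
the finitely many earlier terms and whose symbol does not vanish at $T$.
Applying it, dividing by $q^T$ and reducing, we get $\bar p_T=0$. The
support lies in no affine hyperplane, so $\bar b=0$ and $\bar\ell=0$. This
is a contradiction. \qed

\subsection{Proof of Lemmas \ref{structure}--\ref{dense}}

We start with some classical linear algebra, {\it cf.} ref.\ \cite{Oc}. We
also use Frobenius' theorem: over an algebraically closed field, a linear
automorphism of $\Sym_n$ which preserves the determinant up to a factor has
the form $S\mapsto gSg^t$.

\begin{lem}\label{linear}
Let the entries of the symmetric matrix $\omega$ be a basis of a space of
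$1$-forms, and let $\alpha$ and $\beta=\beta^t$ be matrices of such forms.

(i) If $\alpha\wedge\omega=\omega\wedge\alpha^t$, then $\alpha=\omega s$
with a unique symmetric matrix $s$.

(ii) If $\omega\wedge\beta=0$, then $\beta=0$.

(iii) A local isomorphism of $\Sym_n(\C)$ whose differential preserves the
cone $\det=0$ is given by an element of $G$.
\end{lem}

\begin{proof}
Identify tangent vectors with symmetric matrices by $\omega$.

(i) The hypothesis says that $\alpha(x)y+y\alpha(x)^t$ is symmetric in $x$
and $y$. For $x=vv^t$ and $y=ww^t$ this is the equation
$(\alpha(x)w)\cdot w=(\alpha(y)v)\cdot v$ in the symmetric algebra. For
independent $v,w$, unique factorisation gives $\alpha(x)w=c\,v$ and
$\alpha(y)v=c\,w$. So $\alpha(vv^t)w=c(v,w)v$, where $c$ is linear in $w$
and symmetric. Thus $c=v^tsw$ and $\alpha(x)=xs$.

(ii) We have $x\beta(y)=y\beta(x)$, so $\beta(y)=y\beta(1)$. As this is
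symmetric for all $y$, the matrix $\beta(1)$ is scalar. It vanishes because
symmetric matrices do not all commute.

(iii) Let the map be $Z'\mapsto Z$. By Frobenius $dZ=g\,dZ'g^t$. Put
$\Psi_0=\tau(Z)\,{\rm diag}(g,g^{-t})$. Then $\Psi_0^{-1}d\Psi_0$ has blocks
$\omega=dZ'$ and $\alpha=g^{-1}dg$. For any $G$-valued $\Psi$ the blocks of
$\Psi^{-1}d\Psi$ satisfy
\begin{equation}\label{MC}
d\omega+\alpha\wedge\omega-\omega\wedge\alpha^t=0,\qquad
d\alpha+\alpha\wedge\alpha+\omega\wedge\beta=0 .
\end{equation}
Replacing $\Psi$ by $\Psi\bar\tau(s)$ keeps $\omega$ and adds $\omega s$ to
$\alpha$. By (i) we can make $\alpha=0$, and then $\beta=0$ by (ii). So
$\Psi_0\bar\tau(s)=\gamma\,\tau(Z')$ with constant $\gamma$, and
$Z=\gamma Z'$.
\end{proof}

\noindent{\it Proof of Lemma \ref{structure}.}
Let $u=f/g$ with non-zero $f,g\in R_l$ and $l>0$. By (\ref{bracket}) the
expression $(fg)^{-m}[f^m,g^m]$ is a polynomial in $m$. Its coefficient of
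$m^{2n}$ is
$$(2l)^n\det(\partial f/f-\partial g/g)=(2l)^nu^{-n}\det(\partial u).$$
Its values for $m\ge n$ lie in $K_2$, and hence $\det(\partial u)\in K_2$.

Choose $u_1,\dots,u_N\in K$ with independent differentials. Then $K$ is
algebraic over $\C(u_1,\dots,u_N)$. Let $K^{\rm alg}$ be its algebraic
closure in $\KK$, and call a differential form algebraic if it has
coefficients in $K^{\rm alg}$ with respect to the $du_i$. Applying the first
paragraph to complex linear combinations of the $u_i$, we find
$$\det\Bigl(\sum x_i\,\partial u_i\Bigr)=h_0\,\Phi(x),\qquad
0\ne h_0\in K_2,\quad\Phi\in K[x_1,\dots,x_N].$$
The equation $\det(\sum x_iB_i)=\Phi(x)$ for a basis $B_i$ of $\Sym_n$ is
solvable over $\KK$, hence over $K^{\rm alg}$. By Frobenius
$B_i=g^t(\partial u_i)g$ with $g\in\GL(n,\KK)$. For
$\omega=g^{-1}dZ\,g^{-t}$ we get $du_i=\tr(B_i\omega)$, so $\omega$ is
algebraic.

The first equation in (\ref{MC}) is linear in $\alpha$, has algebraic
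coefficients, and has the solution $g^{-1}dg$. So it has an algebraic
solution $\alpha$, and $\alpha=g^{-1}dg+\omega s$ by Lemma \ref{linear}(i).
Put $\Lambda={\rm diag}(g,g^{-t})\bar\tau(s)$. The block $\beta$ is, by
(ii), the only solution of the second equation in (\ref{MC}), so it is
algebraic as well.

Let $\C(X_0)$ be generated by the $u_i$ and the coefficients of $\Phi$, and
obtain $\C(X)$ by adjoining the coefficients of $\Theta$. The cones are
given by $\Phi=0$. Sufficiently small affine models have the required
properties. \qed

\bigskip\noindent{\it Proof of Lemma \ref{pcurv}.}
Take $A$ so that it contains $1/2$, $(2\pi i)^{\pm1}$ and the entries of
the $S_j$, so that $X$ and $\Theta$ are defined over $A$ with geometrically
integral fibres, and so that the generators of $\C(X_0)$ are quotients of
elements of $A_\PP[[q]]$. The coordinates of $X$ are algebraic over this
ring. So are the entries of $\Lambda$, since $\omega$ determines $g$ up to
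sign and $\alpha$ then determines $s$. These elements and the inverse of
the Jacobian of the $u_i$ therefore lie in a finite \'etale algebra
$\mathcal B$ over $A_\PP[[q]][1/D]$, for some series $D\ne0$. Localise $A$
so that one coefficient of $D$ is a unit at all admissible $\m$.

Reduction modulo an admissible $\m$ now extends to a homomorphism from
$\mathcal B$ to the separable closure $\mathbb F$ of the fraction field of
$(A/\m)[[q]]$. It commutes with the derivations
$D_j=q_j\partial/\partial q_j$. The Jacobian stays non-zero, so the
function field of $X$ modulo $\m$ embeds in $\mathbb F$ and the $D_j$ give
a basis of tangent vectors. Over $\mathbb F$ the matrix $\Lambda$
transforms $\nabla(D_j)$ into $D_j+\hat S_j/2\pi i$. As $D_j^p=D_j$ and
$\hat S_j^2=0$, we obtain
$$\Lambda\,\psi\Bigl(\sum\xi_jD_j\Bigr)\Lambda^{-1}
=-\frac1{2\pi i}\sum\xi_j^p\hat S_j .$$
The $S_j$ are rational, so $\sum\xi_j^pS_j$ has the same rank as
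$\sum\xi_jS_j$, which is the rank of $\omega(\xi)$. This proves both
formulas.

By Theorem \ref{katz}(a) the singularities are regular, and each exponent
$e$ lies in the prime field modulo all admissible $\m$. This excludes
transcendental $e$, since the image of ${\rm Spec}\,A$ in
${\rm Spec}\,\Z[e]$ contains a dense open set. So $e$ is algebraic, and
almost all $p\in\PP$ split completely in $\Q(e)$. In a number field other
than $\Q$ such primes have density at most $1/2$. Hence $e\in\Q$. \qed

\bigskip\noindent{\it Proof of Lemma \ref{corner}.}
The valuation of $\KK$ has its centre at a closed point $x\in\bar X$.
Choose local coordinates in which the boundary is $t_1\cdots t_r=0$. After
a monomial change the local ring at $x$ maps locally into $\OO$, and
$t_1,\dots,t_r$ become monomials times units. Replace these by suitable
roots, which lie in $\OO$ after a further change. By Lemma \ref{pcurv}
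and ref.\ \cite{D1}, the holomorphic solutions near $x$ are
$$\exp\Bigl(\sum_{i\le r}N_i\log t_i\Bigr)W(t),$$
where the $N_i\in\g$ are commuting and nilpotent and $W$ is a convergent
meromorphic symplectic matrix with poles only on the boundary.

Substitute $t_i=({\rm unit})\cdot\prod q_j^{a_{ij}}$. The result is a
solution over $\KK[Z]$. After multiplication by a constant element of $G$
it equals $\tau(Z)\Lambda$. Comparing the two sides as polynomials in the
$\log q_j$ gives
$$\sum_ia_{ij}N_i=\hat S_j/2\pi i\qquad(1\le j\le N).$$
So $r=N$ and $(a_{ij})$ is non-singular. Consequently there are formal
coordinates $t'_j=({\rm unit})\cdot q_j$ with
$t_i=\prod t_j'^{\,a_{ij}}$. Applying both sides to the point $0$ gives
$$W(t)\cdot0=\frac1{2\pi i}\sum_jS_j\log(q_j/t'_j).$$
The left side is a quotient of convergent series in $t'$, and the right
side is a formal power series. Hence both are convergent power series. So
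the change of coordinates between $q$ and $t'$ converges. This gives
$\iota$, along which $\Psi=\tau(Z)\Lambda$ with single-valued $\Lambda$.

Finally choose $u\in\C(X_0)$ with $\det(\partial u)\ne0$. For $f\in R_k$
we have
\begin{equation}\label{weight}
f^2\in K\cdot\det(\partial u)^k .
\end{equation}
So $f$ is algebraic over the ring of convergent series, and therefore
converges. It then converges absolutely at a point at which none of the
original $q_j$ vanishes, and so near the origin in those variables too.
\qed

\bigskip\noindent{\it Proof of Lemma \ref{dense}.}
The deck transformations of the universal covering of $X_0$ preserve the
cones. By Lemma \ref{linear}(iii), $\dev$ is therefore equivariant for a
homomorphism $\rho_0:\pi_1(X_0)\to G/\pm1$ which extends $\pm\rho$.

The coordinates of $X_0$ are quotients of finitely many elements of $R$.
These converge absolutely for ${\rm Im}\,Z>Y_0$, with some $Y_0>0$. By
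symmetry they converge on the tube $\Omega$ over
$$\mathcal C=\bigcup_{U\in\UU}\{Y:Y>UY_0U^t\}.$$
We obtain a local isomorphism $j:\Omega^\circ\to X_0$, where
$\Omega^\circ\subset\Omega$ is the complement of the zero set of a non-zero
convergent symmetric series. The map $j$ is invariant under $\UU$ and under
a lattice of real translations. The identity $\dev\circ j=Z$ holds near the
corner of Lemma \ref{corner}, and it continues along all paths in the
connected set $\Omega^\circ$. So the image of $\rho_0$ contains $\UU$ and
these translations, and $j^*\rho_0$ is trivial.

The Lie algebra $\mathfrak h$ of the Zariski closure of this image thus
contains $\mathfrak{sl}_n\oplus\uu$. The quotient of $\g$ by this
subalgebra is the sum of two inequivalent irreducible
$\mathfrak{sl}_n$-modules. So either $\mathfrak h=\g$, which proves the
lemma, or $\mathfrak h$ is $\mathfrak{sl}_n\oplus\uu$ or
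$\mathfrak{gl}_n\oplus\uu$. Assume one of the latter. Then $\uu$ is the
largest nilpotent ideal of $\mathfrak h$ and defines an irreducible local
system on $X_0$. Pull back its metric from Theorem \ref{harmonic}. We get
a periodic family of norms $|\cdot|_Z$ on $\Sym_n(\C)$, for
$Z\in\Omega^\circ$, with
$$|UvU^t|_{UZU^t}=|v|_Z\qquad(U\in\UU).$$

For fixed $v\neq0$ the function $\log|v|_Z$ is plurisubharmonic, being a
convex function of a pluri-harmonic map. Consider a holomorphic disc on
which $j$ is meromorphic and is defined outside a finite set. By Theorem
\ref{harmonic}(a) the function extends subharmonically over that set, so it
obeys the maximum principle. Using parallel small discs whose boundaries
lie in $\Omega^\circ$, we see that it is locally bounded above on
$\Omega$. Hence
$$\|v\|_Y=\sup\{|v|_Z:Z\in\Omega^\circ,\ {\rm Im}\,Z=Y\}$$
is a norm for each $Y\in\mathcal C$.

Let $Y<Y'$ be rational points of $\mathcal C$, and write $Y'=Y+yS$ with
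$y>0$ and $S$ a period. If $Z\in\Omega^\circ$ has imaginary part $Y'$, then
$j(Z+(z-iy)S)$ is meromorphic in $t=e^{2\pi iz}$ on $|t|\le1$. This includes
$t=0$, because the series are supported on $T\ge0$. The maximum principle
gives $\|v\|_{Y'}\le\|v\|_Y$. The rational points of $\mathcal C$ form a
directed set, so the norms decrease to a seminorm $\|\cdot\|_\infty$, which
is $\UU$-invariant.

The same holds for the dual local system, and in the limit
$|\langle v^*,v\rangle|\le\|v^*\|_\infty\|v\|_\infty$. So
$\|\cdot\|_\infty$ is a norm. But $\UU$ contains non-trivial unipotent
elements, and these preserve no norm on $\Sym_n(\C)$. \qed

\subsection{Proof of Proposition \ref{abelian}}

Firstly, we show that $\rho$ underlies a real variation of Hodge structure
of weight one. Let $h$ be the metric of Theorem \ref{harmonic} on the flat
bundle $V$ of rank $2n$. By uniqueness we can scale $h$ so that the
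symplectic form is an isometry $V\to V^*$. Then $\nabla_h$ and $\theta$ are
symplectic, and the orthogonal complement of a Lagrangian subspace is
Lagrangian. By Theorem \ref{harmonic}(b), $\theta$ is injective on the
tangent spaces over the complement $X'$ of a proper analytic subset. Its
image there is an abelian subalgebra of $\g$ of dimension $N$. By Malcev's
theorem \cite{Ma}, for $n\ge2$ every such subalgebra is conjugate to $\uu$.

So over $X'$ the common kernel $L$ of $\theta$ is Lagrangian. In a unitary
symplectic frame adapted to $L\oplus L^\perp$ we have
$\theta=\hat\vartheta$, where the entries of $\vartheta$ are a basis of the
$(1,0)$-forms. Let $\beta$ be the lower left block of the connection matrix
of $\nabla_h$. The upper left block of $\nabla_h\theta=0$ is
$\vartheta\wedge\beta=0$. This kills the $(0,1)$-part of $\beta$ at once,
and the $(1,0)$-part by Lemma \ref{linear}(ii). So the orthogonal
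projection onto $L$ is $\nabla_h$-parallel. Being bounded and parallel, it
is locally Lipschitz and extends to a parallel projection on all of $X$.

Now $\theta$ maps $L^\perp$ to $L$ and kills $L$. Hence $L^\perp$ is a
holomorphic subbundle of $(V,\nabla)$, and the Hermitian form
$h|_{L^\perp}-h|_L$ is flat. Its stabiliser in $G$ is conjugate to
$\Sp(2n,\R)$. This is a polarised real variation of weight one with Hodge
bundle $L^\perp$.

\smallskip
Secondly, we show that $IH^1(\bar X,\g)=0$. Write
$\g=\g^1\oplus\g^0\oplus\g^{-1}$ for the lower left, diagonal and upper
right blocks. This is the Hodge decomposition of the adjoint bundle. By
refs.\ \cite{CKS,KK}, $IH^1$ is represented by $L^2$-harmonic forms for a
complete K\"ahler metric, and the Hodge components of a harmonic form are
harmonic. So $IH^1$ is spanned by the classes of closed forms
$$\eta=\eta_0+\eta_1,\qquad\eta_0\in A^{1,0}(\g^0),\quad
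\eta_1\in A^1(\g^1),$$
and their complex conjugates.

The $\g^{-1}$-component of $\nabla\eta=0$ is $[\theta,\eta_0]=0$. By Lemma
\ref{linear}(i) we have $\eta_0=[\theta,s]$ for a smooth section $s$ of
$\g^1$ on $X'$. Then $\eta'=\eta-\nabla s$ is closed and has values in
$\g^1$. The $\g^0$-component of $\nabla\eta'=0$ gives
$\vartheta\wedge\eta'=0$, so $\eta'=0$ as above. Thus $\eta$ is exact on
$X'$. The map $IH^1(\bar X,\g)\to H^1(X,\g)$ is injective, and so is
$H^1(X,\g)\to H^1(X',\g)$, because $\pi_1(X')$ maps onto $\pi_1(X)$. Hence
$IH^1=0$. By Theorem \ref{integral} the traces of $\rho$ are integers of a
number field $E$.

\smallskip
Thirdly, the hypotheses on $\rho$ are preserved by all automorphisms of
$\C$. So every conjugate of $\rho$ underlies a real variation of weight
one, and $E$ is totally real. The $E$-span of the image of $\rho$ is a
central simple algebra of degree $2n$. It contains $\hat S$ for all
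rational $S$, hence a matrix of rank one, and so it is split. Therefore
$\rho$ is defined on a symplectic $E$-vector space $V_E$. As the traces are
integral, it preserves a lattice over the integers of $E$.

Each $V_E\otimes_\sigma\R$ carries the variation found above, since an
invariant real structure is unique up to a scalar. It is polarised by the
symplectic form up to a sign depending on $\sigma$. Multiply the form by an
element of $E$ with these signs and take the trace to $\Q$. We obtain a
polarised integral variation of type $\{(1,0),(0,1)\}$. It comes from an
abelian scheme by \S4.4.3 of ref.\ \cite{D2}. \qed

\subsection{Proof of Proposition \ref{modular} and
Theorems \ref{algebras} and \ref{series}}

\noindent{\it Proof of Proposition \ref{modular}.}
By Lemmas \ref{pcurv} and \ref{corner}, Proposition \ref{abelian} applies.
Write $H^1_{dR}(B/X)=\bigoplus H_\sigma$, and let $\kappa_\sigma$ be the
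Kodaira-Spencer map of $H_\sigma$. In a rational frame $\kappa_\sigma(\xi)$
is a symmetric $n\times n$ matrix, linear in the tangent vector $\xi$. It
is the differential of the period map of $V^\sigma$, and it is generically
an isomorphism by the last proof. The connection $V$ and the summand
$H_{\rm id}$ have regular singularities and the same monodromy, so they are
algebraically isomorphic \cite{D1}.

Let $\Sigma$ be the set of those $\sigma$ for which the polynomials
$\det\kappa_\sigma(\xi)$ and $\det\omega(\xi)$ are proportional over
$\C(X)$. Let $\tilde E$ be the Galois closure of $E$. Enlarge $A$ so that
it contains the integers of $\tilde E$ and the inverse of the discriminant,
and so that all the above objects are defined over $A$. Arrange also that
for $\sigma\notin\Sigma$ the two polynomials are not proportional modulo
any $\m$.

Let $\m$ be admissible, and let $\varphi\in{\rm Gal}(\tilde E/\Q)$ be the
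Frobenius element of the prime below it. An integer $a\in E$ acts on the
Frobenius pull-back of $H_\sigma$ by $\sigma(a)^p=\varphi\sigma(a)$. So by
Theorem \ref{katz}(b) the $p$-curvature of $H_{\rm id}$ is, up to sign, the
Frobenius pull-back of $\kappa_\sigma$ for $\sigma=\varphi^{-1}|_E$.
Together with Lemma \ref{pcurv} this gives
$$\rank\kappa_\sigma(\xi)=\rank\psi(\xi)=\rank\omega(\xi)
\qquad\text{modulo }\m,$$
for all $\xi$ over an algebraic closure of the function field. The
polynomial $\det\omega$ is irreducible, and $\det\kappa_\sigma$ has the
same degree and the same zeros. Hence $\varphi^{-1}|_E\in\Sigma$. This
holds for almost all primes of $\tilde E$ above $\PP$; in particular
$\Sigma$ is not empty.

For $\sigma\in\Sigma$, Lemma \ref{linear}(iii) shows that the period map of
$V^\sigma$ is $\gamma\circ\dev$ for some $\gamma\in G$. So the monodromy of
$V^\sigma$ is $\pm\gamma\rho\gamma^{-1}$. This has two consequences. One is
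that $\rho$ preserves a Hermitian form which is positive on all the
Lagrangians $\dev(x)$. The other is that $\sigma$ is the identity on
$E_0=\Q(\tr{\rm Ad}\,\rho)$. Almost all $p\in\PP$ therefore split
completely in $E_0$. By the density assumption $E_0=\Q$, and so
$\tr{\rm Ad}\,\rho$ takes values in $\Z$.

By Vinberg's theorem \cite{Vi}, a Zariski dense group with integral adjoint
traces preserves a lattice in a $\Q$-form $\g_\Q$ of the Lie algebra. This
form contains the logarithms $\hat S_j$ of the local monodromies. So $\uu$
is rational, with its standard rational structure. There is then a rational
element of $\g$ acting as the identity on $\uu$. It differs from
$\frac12{\rm diag}(1,-1)$ by an element of $\uu$, so conjugation by some
$\tau(Z_0)$ makes the two equal. After this conjugation the three blocks of
$\g$ are rational. The rational structure of the diagonal block is
determined by its action on $\uu$, and that of the lower block by the
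Killing form. Thus $\g_\Q=\mathfrak{sp}(2n,\Q)$, and a subgroup of finite
index of the conjugated monodromy group lies in the principal congruence
subgroup $\Gamma(3)\subset\Sp(2n,\Z)$.

By irreducibility the invariant Hermitian form is now a real multiple of
the standard one. So $\varepsilon(\dev+Z_0)$ takes values in $\HH_n$ for
one sign $\varepsilon$. It induces a holomorphic map from a finite \'etale
covering of $X$ to $\Gamma(3)\backslash\HH_n$, which is algebraic by
Borel's theorem \cite{Bo}. Pulling back by $\iota$, we see that the modular
functions of $\varepsilon(Z+Z_0)$ are algebraic over $K$. Both fields have
transcendence degree $N$, so $K$ is algebraic over these modular functions.

Let $J_1,\dots,J_N$ be algebraically independent modular functions. For
$u\in K$ we have $\partial u=\sum c_i\,\partial J_i$ with $c_i$ algebraic
over the $J_i$. The coefficients of $\det(\sum x_i\,\partial J_i)$ are
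meromorphic modular forms of weight two. So $\det(\partial u)$ is
algebraically modular of weight two, and (\ref{weight}) finishes the
proof. \qed

\bigskip\noindent{\it Proof of Theorem \ref{algebras}.}
If all elements of $R$ are algebraically modular, then $K$ is algebraic
over the field of modular functions and $\dim R=N+1$. Conversely, let
$\dim R=N+1$. By Lemma \ref{dense} we can apply Proposition \ref{modular}.
The $S_j$ are positive definite, so $\varepsilon=1$.

By the proof of Lemma \ref{dense}, a subgroup of finite index in $\UU$ lies
in $\pm\rho(\pi_1X)$. Hence $Z_0-UZ_0U^t$ is integral for all $U$ in a
subgroup of finite index. Such a subgroup has no non-zero invariants in
$\Sym_n(\Q)\otimes(\C/\Q)$, so $Z_0$ is rational. Then $\tau(Z_0)$
commensurates $\Sp(2n,\Z)$, and algebraic modularity in $Z+Z_0$ is the same
as in $Z$. \qed

\bigskip\noindent{\it Proof of Theorem \ref{series}.}
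The group $\UU$ acts irreducibly on $\Sym_n$, so the orbit of a non-zero
$T$ lies in no affine hyperplane. By Lemma \ref{nondeg}, $R(F)$ is
non-degenerate, which gives the inequality. It is symmetric and integral at
most primes. So in the case of equality $F$ is algebraically modular by
Theorem \ref{algebras}.

Conversely, let $F$ satisfy an equation $\sum G_iF^i=0$. The roots $F_\nu$
of this equation are permuted by the action of $\Sp(2n,\Z)$ in weight $k$.
For every covariant $C$ the symmetric functions of the $C(F_\nu)$ are
therefore meromorphic modular forms. So $C(F)$ is algebraically modular,
and $\dim R(F)=N+1$.

If moreover $F$ is holomorphic on $\HH_n$, then all $F|_kM$ with
$M\in\Sp(2n,\Z)$ are roots of the equation. The stabiliser of $F$ thus has
finite index, and it is a congruence subgroup by ref.\ \cite{BMS}. \qed

\section{Some examples}
\label{examples}

In this section $E$ is an Eisenstein series of large weight $k$ with
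constant term $1$, and $\chi\neq0$ is a cusp form of the same weight with
integer coefficients. We put $u=\chi/E$.

\subsection{Algebraic functions}

The series $F=E\,(1+u)^{1/m}$ is symmetric, has coefficients in $\Z[1/M]$
for some $M$, and is algebraically modular. For a large prime $m$ it does
not extend meromorphically to $\HH_n$. So algebraic modularity is the best
possible conclusion for formal series.

\subsection{The case without integrality}
\label{nonint}

Let $H$ be a quotient of two Eisenstein series, of weight $-2$. Put
$s=\partial E/(kE)$ and $\xi=cH\,{\rm adj}(\partial u)$ with $c\in\C$. Then
$\xi$ is a meromorphic vector field invariant under $\Sp(2n,\Z)$. It is
non-zero for $c\ne0$, because the leading exponent of $u$ is positive
definite. As in the proof of Lemma \ref{nondeg}, the meromorphic map
$$Z\mapsto Z'=\tau(Z)\bar\tau(s)\cdot\xi=Z+\xi(1+s\xi)^{-1}$$
commutes with $\Sp(2n,\Z)$. The difference $Z'-Z$ is a Fourier series
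supported on $T>0$, so the map can be inverted formally. Define a symmetric
series $F$ by
$$F(Z')=E(Z)\,\bigl({\rm Jacobian\ of\ }Z\mapsto Z'\bigr)^{-k/(n+1)} .$$
By equivariance the field $K$ of $R(F)$ is algebraic over the modular
functions of $Z$. The series $F$ is not constant, since it has the same
singular terms as $E$. So $\dim R(F)=N+1$ by Lemma \ref{nondeg}.

For a fixed general point $Z$, the map $c\mapsto Z'$ is a non-constant
rational curve in the Lagrangian Grassmannian. We can therefore choose $c$
so that $Z'$ lies outside the closure of $\HH_n$. Suppose that $F$ were
algebraically modular. Then the modular functions of $Z'$ would be
algebraic over those of $Z$. By analytic continuation $Z'$ would lie in
$\HH_n$ for a dense set of $Z$, contrary to the choice of $c$. Thus
non-modular minimal symmetric algebras exist in every degree $n\ge2$.

\subsection{The case without symmetry}

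Put $R_k=\C[q_1,\dots,q_N]$ for all $k>0$. This algebra is minimal and
integral. Its monodromy consists of translations, and it is not modular.
So Lemma \ref{dense} needs the symmetry or a substitute for it.

\section{A generalisation to series without symmetry}
\label{nosym}

By ref.\ \cite{BZ}, the Siegel modular forms and all their derivatives
generate a field of transcendence degree $2n^2+n$. This number can replace
the symmetry, and we obtain the following converse. The basis $S_j$ is now
an arbitrary rational one.

\begin{thm}
Let $n\ge2$, and let $R$ be a minimal Rankin-Cohen algebra of Fourier
series which is integral at most primes. Suppose that the elements of $R$
and their derivatives generate a field of transcendence degree at least
$2n^2+n$. Then there are $\varepsilon=\pm1$ and $Z_0\in\Sym_n(\C)$ such
that every $f\in R_k$ converges near $q=0$ and is algebraically modular of
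weight $k$ as a function of $\varepsilon(Z+Z_0)$.
\end{thm}

\begin{proof}
The field $\C(X)(\Lambda)$ is stable under $\partial$, since
$dZ=g\,\omega\,g^t$ and $d\Lambda=\Lambda\Theta-\widehat{dZ}\Lambda$. By
(\ref{weight}) its algebraic closure contains all the $R_k$. So its
transcendence degree over $\C$ is at least $2n^2+n$.

The Picard-Vessiot field of $V$ is $\C(X)(\Lambda,Z)$, and the $N$ entries
of $Z$ are algebraically independent over $\KK$. Its transcendence degree
over $\C(X)$ is therefore at least $2n^2+n=\dim G$. Hence the differential
Galois group is $G$. The singularities are regular by Lemma \ref{pcurv}, so
the monodromy is Zariski dense in this group. Now apply Proposition
\ref{modular}.
\end{proof}

\section{Conclusion}
\label{conclusion}

We have shown that in degree $n\ge2$ the modular group can be recovered
from the Rankin-Cohen bracket. Among symmetric integral Fourier series, the
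algebraically modular ones are exactly those whose covariants have the
smallest possible transcendence degree. Three problems are left open.

Firstly, there is the case $n=1$. Lemma \ref{linear}(ii) fails there, and
the connection $V$ is in general not rigid. A different argument would be
needed to show that it comes from geometry.

Secondly, one would like to classify the minimal integral algebras whose
monodromy is not Zariski dense. The natural guess is that they are
algebraic over rings of Jacobi forms of degree $r<n$, with the polynomial
example above as the case $r=0$.

Thirdly, we have considered only algebras of Fourier series, and only those
of minimal dimension. We do not know a structure theorem for algebras of
larger dimension, or a set of axioms for abstract Rankin-Cohen algebras of
degree $n$.

\end{document}
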